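\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Colored Domain Walls on a Disordered Surface:
Exact Exponent for Overhangs and Finite Loops at Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A lattice model of directed domain walls with $N$ colors and Gaussian disorder
is solved for every $N$, without replicas. On a cylinder of circumference $L$,
the weight of $m$ overhangs or finite loops (OH/FL) stretched along the walls has
the typical amplitude $L^{-m^2\eta}$. Here $\eta=1/[2\pi N\sqrt{\nu(1-\nu)}]$, and
$\nu$ is the wall density per color. A $1/N$ law, previously inferred from a
saddle point, is therefore exact in this model down to $N=1$. The equation of
state for $\nu<1/2$ and the density of OH/FL induced by a local chemical
potential are also found explicitly. The solution rests on the stationary
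measure of the transfer matrix and on the exact law of the angles between its
forward and backward Lyapunov spaces.
\end{abstract}
\maketitle

Directed domain walls in $1+1$ dimensions describe the
commensurate-incommensurate transition (CIT). On a clean surface they are free
fermions \cite{PT}. With quenched disorder, the replica Bethe ansatz gives a
linear onset of their density and their elastic constants \cite{Kardar}.
Ziegler and Pruisken \cite{ZP} gave the walls $N$ colors and coupled the system
to its time-reversed copy by a chemical potential $\epsilon$, which creates
overhangs and finite loops (OH/FL). They studied a replica saddle point and its
abelian Goldstone mode. They concluded that the incommensurate phase is unstable
against OH/FL, and that the product of two correlation functions along the walls
decays with an exponent proportional to $1/N$.

The doubled operator belongs to the chiral unitary class, whose sigma model has
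a line of fixed points \cite{GW}. All Goldstone modes contribute there, and
different moments of the correlation function scale differently. This line has
been studied by current algebra \cite{GLL}, by strong-disorder arguments
\cite{MDH}, and by perturbation theory and numerics \cite{KGM}. Vortices can
terminate it \cite{Konig}. These analytic treatments express the exponents
through the couplings of a continuum theory. To our knowledge, no exponent has
been derived exactly from a lattice model with colors at finite $N$. In the
following we do this for the typical value of the product, with no expansion in
$1/N$ and with all nonperturbative effects included. The main result is
Eq.~(\ref{main}). Our starting point is a rank-one version of the matrix
strict-weak polymer \cite{CSS,KL}. Random-walk stationary measures for such
polymers, and the use of matrix inversion as time reversal, appear in
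Refs.~\cite{KL,BO}. For scalar polymers on a ring see Ref.~\cite{CGS}.

Take a ring of $L$ sites with $N$ colors per site. The pair (site $x$, color
$\alpha$) is labeled by $j=Nx+\alpha$ modulo $n=NL$. At each step of the discrete
time $\tau$, a wall goes from $j$ to $i$ with amplitude $(T_\tau)_{ij}$. The
amplitudes are independent complex Gaussians with zero mean and
\begin{equation}
\langle|(T_\tau)_{ij}|^2\rangle=V(i-j),\qquad V(s)=V_0q^s\quad(0\le s<n),\qquad
q=e^{-1/N}.\label{model}
\end{equation}
The function $V$ has period $n$, and $V_0=(1-q)/(1-e^{-L})$ normalizes its sum to
one. In one step a wall thus changes color and moves by about one site. The
partition function is $\det D$, with
$(D\chi)_\tau=\chi_\tau-e^\mu T_\tau\chi_{\tau-1}$. In contrast to
Ref.~\cite{ZP}, the disorder is not Hermitian and sits on the steps, which are
one-sided and have no deterministic part. These choices make the model soluble
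and keep it in the chiral unitary class.

We use the following standard facts on random matrix products \cite{BL}. Since
$T$ has a positive density, its Lyapunov exponents $\lambda_1>\dots>\lambda_n$
are distinct. The products $T_0T_{-1}\cdots$ and $T_1^\dagger T_2^\dagger\cdots$
define nested $k$-dimensional attracting spaces $E_k$ and $F_k$. The two families
are independent. Let $P_k$ project on $E_k$ along $F_k^\perp$. If
$\lambda_{k+1}<-\mu<\lambda_k$, the infinitely long cylinder carries $k$ walls,
and we put $\nu=k/n$. The correlation function along the walls is then
\begin{equation}
G_\tau=D^{-1}(\tau,0)=e^{\mu\tau}T_\tau\cdots T_1(1-P_k),\qquad \tau\ge0 .
\end{equation}

To create OH/FL at given places we use the diagonal matrices
$a={\rm diag}\,V(j-1)$ and $b_r={\rm diag}\,V(r-j)$, and write $b=b_0$. Each is a
normalized window about one site wide. We let $a$ act at time $0$ and $b_r$ at
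time $\tau$, and couple the two copies by
\begin{equation}
Z_\epsilon=\det\begin{pmatrix}i\epsilon Na&D\\ D^\dagger&i\epsilon Nb_r\end{pmatrix},
\qquad
\frac{Z_\epsilon}{Z_0}=\det(1+N^2\epsilon^2{\cal G}^\dagger{\cal G})
=\sum_m(N\epsilon)^{2m}\,\Pi_m ,\label{Zeps}
\end{equation}
where ${\cal G}=b_r^{1/2}G_\tau a^{1/2}$. The coefficient $\Pi_m$ is the weight of
$m$ OH/FL with edges in the two windows. In particular,
$\Pi_1=\sum_{ij}V(r-i)V(j-1)|(G_\tau)_{ij}|^2$ is the product of correlation
functions of Ref.~\cite{ZP}, averaged over colors.

Our calculation uses {\it chains} of positive $K\times K$ matrices,
$A_i=A_{i-1}+w_i^\dagger w_i$ for $i=1,\dots,n$. The $w_i$ are complex row vectors,
and a chain has the weight $\prod_i dw_i/\det A_i$. We need two properties.

First, the inverses $B_i=A_i^{-1}$ form a chain in the opposite direction. Indeed,
$B_{i-1}=B_i+y_i^\dagger y_i$ with
\begin{equation}
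y_i=\frac{w_iA_i^{-1}}{\sqrt{1-s_i}},\qquad
s_i=w_iA_i^{-1}w_i^\dagger=1-\frac{\det A_{i-1}}{\det A_i},\qquad
dy_i=\frac{dw_i}{(\det A_i)^2(1-s_i)^{K+1}} .\label{jac}
\end{equation}
The Jacobian is taken at fixed $A_i$. It reduces to that of the radial map
$w\mapsto w/\sqrt{1-|w|^2}$ from the unit ball onto $\mathbb C^K$. The factors
$1-s_i$ telescope, so that
\begin{equation}
\prod_i\frac{dy_i}{\det B_{i-1}}
=\Big(\frac{\det A_n}{\det A_0}\Big)^{K}\prod_i\frac{dw_i}{\det A_i}.\label{inv}
\end{equation}

Second, for $n\ge K$ the endpoint $A_n$ has the Lebesgue density
\begin{equation}
{\cal K}(A_0,A_n)\propto(\det A_0)^{-K}\,\frac{\Delta(\ell)}{\Delta(e^\ell)}
\prod_{j=1}^K\ell_j^{\,n-K}e^{-\ell_j}.\label{kernel}
\end{equation}
Here $e^{\ell_j}>1$ are the eigenvalues of $A_0^{-1}A_n$, and $\Delta$ is the
Vandermonde determinant. To see this, note that the weight is invariant under
$A\to X^\dagger AX$, so it suffices to treat $A_0=1$. A rank-one step takes the
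eigenvalues $x$ to interlacing eigenvalues $x'$ with the weight
$\Delta(x')\Delta(x)^{-1}\prod d\ln x_j'$ \cite{Forrester}. The interlacing
condition is the determinant $\det[{\bf 1}(x_i'>x_j)]$. By Andr\'eief's formula,
$n$ steps give $\Delta(x')\Delta(x)^{-1}\det[(\ln(x_i'/x_j))_+^{n-1}]$, up to a
constant. We let $x\to1$ and divide by the volume element
$\Delta(x')^2\prod dx_j'$ of Hermitian matrices to obtain (\ref{kernel}).

Now let the columns of an $n\times k$ matrix $\Psi$, with rows $\Psi_i$, span a
subspace. The rows of $\Psi'=T\Psi$ are independent Gaussians with covariances
$C_i=\Psi^\dagger b_i\Psi$. The exponential form of $V$ gives
$C_i=qC_{i-1}+(1-q)\Psi_i^\dagger\Psi_i$. Hence $A_i=q^{-i}C_i$ is a chain with
$w_i=[(1-q)q^{-i}]^{1/2}\Psi_i$. It is closed by the condition $A_n=e^LA_0$. We
claim that $E_k$ has the law
\begin{equation}
d\Psi\Big/\prod_{i=1}^n\det(\Psi^\dagger b_i\Psi)
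\qquad\text{modulo }GL(k,\mathbb C).\label{stat}
\end{equation}

Up to a constant, this measure is the chain weight multiplied by
$dA_0\,\delta(A_n-e^LA_0)$. The last factor keeps its form under inversion,
because the Jacobians of $dA$ and of the delta function cancel. On closed chains,
(\ref{inv}) therefore gives $\prod_i dw_i/(\det A_i)^2\propto\prod_i dy_i$. The
transition density from $\Psi$ to $\Psi'$ is proportional to
$\prod_i(\det A_i)^{-1}\exp[-w_i'B_iw_i'^\dagger/(1-q)]$. Summation by parts gives
\begin{equation}
\sum_iw_i'B_iw_i'^\dagger=\sum_i{\rm tr}\,B_i(A_i'-A_{i-1}')
=\sum_iy_iA_{i-1}'y_i^\dagger ,
\end{equation}
with no boundary term, since $B_nA_n'=B_0A_0'$. The integral over $\Psi$ is thus a
Gaussian integral over the $y_i$. It yields $\prod_i(\det A'_{i-1})^{-1}$, which
is (\ref{stat}) again, up to a constant. That constant is one, because
(\ref{stat}) is finite on the compact Grassmannian and probability is conserved.
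The transition density there is positive, so the stationary law is unique. This
proves the claim.

If we normalize $\Psi^\dagger b\Psi=1$, the space $E_k$ corresponds to a chain from
$A_0=1$ to $A_n=e^L$. Reflection of the ring exchanges $T$ and $T^\dagger$ in law.
A frame $\Phi$ of $F_{k'}$ with $\Phi^\dagger a\Phi=1$ therefore corresponds to an
independent reversed chain from $B_0=1$ to $B_n=e^{-L}$. Its steps are
$y_i=[(1-q)q^{i-1}]^{1/2}\Phi_i$, and its weight is $\prod_i dy_i/\det B_{i-1}$.

The central step is the law of the overlap $M=\Phi^\dagger\Psi$. We will show that,
for all $k$ and $k'$, its singular values are jointly distributed as
\begin{equation}
z_j=\frac{\sinh(Lc_j/2)}{\sinh(1/2N)},\qquad j=1,\dots,\min(k,k').\label{law}
\end{equation}
Here the $c_j$ are the cosines of the principal angles between two independent,
uniformly distributed subspaces of $\mathbb C^n$ with dimensions $k$ and $k'$.

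Assume first that $K=k+k'\le n$. Put $M_i=\sum_{j\le i}y_j^\dagger w_j$, so that
$M_n=2\sinh(1/2N)\,M$. On $\mathbb C^k\oplus\mathbb C^{k'}$ define the forms
\begin{equation}
H_i(u,v)=u^\dagger A_iu+(v+M_iu)^\dagger B_i^{-1}(v+M_iu).
\end{equation}
Let $s_i=y_iB_{i-1}^{-1}y_i^\dagger$. We insert
$B_i^{-1}=B_{i-1}^{-1}+B_{i-1}^{-1}y_i^\dagger y_iB_{i-1}^{-1}/(1-s_i)$ and expand,
which gives
\begin{equation}
H_i-H_{i-1}=|h_i|^2,\qquad
h_i(u,v)=\frac{w_iu+y_iB_{i-1}^{-1}(v+M_{i-1}u)}{\sqrt{1-s_i}} .
\end{equation}
So $H_i$ is a chain of size $K$ with $H_0=1$. The shear $v\to v+M_{i-1}u$ has unit
Jacobian. By (\ref{jac}), the map $(w_i,y_i)\mapsto h_i$ is then a bijection from
$\{s_i<1\}$ onto $\mathbb C^K$, with
$dh_i=(\det B_{i-1})^{-2}(1-s_i)^{-K-1}dw_i\,dy_i$. Since
$\det H_i=\det A_i/\det B_i$, we find
\begin{equation}
\prod_i\frac{dh_i}{\det H_i}
=(\det B_n)^{-K}\prod_i\frac{dw_i}{\det A_i}\,\frac{dy_i}{\det B_{i-1}} .
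\end{equation}
The Jacobian of $(A_n,B_n,M_n)\mapsto H_n$ does not depend on $M_n$. At $A_n=e^L$
and $B_n=e^{-L}$, the density of $M_n$ is therefore proportional to
${\cal K}(1,H_n)$.

Write the singular values of $M_n$ as $\zeta_j=2\sinh(Lc_j/2)$. The logarithms of
the eigenvalues of $H_n$ are then $L(1\pm c_j)$, together with $L$ repeated
$|k-k'|$ times. Consequently
\begin{equation}
\frac{\Delta(\ell)}{\Delta(e^\ell)}\propto
\frac{\Delta(c^2)^2}{\Delta(\zeta^2)^2}
\prod_j\frac{c_j}{\sinh Lc_j}\Big(\frac{c_j}{\zeta_j}\Big)^{2|k-k'|}.
\end{equation}
The volume element of $M_n$ is proportional to
$\Delta(\zeta^2)^2\prod_j\zeta_j^{2|k-k'|}\sinh(Lc_j)\,dc_j$. All hyperbolic
functions cancel, and we are left with
\begin{equation}
\Delta(c^2)^2\prod_jc_j^{2|k-k'|}(1-c_j^2)^{n-k-k'}\,d(c_j^2),\qquad0<c_j<1 .
\end{equation}
This is the Jacobi ensemble that describes the uniform subspaces
\cite{Forrester}.

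For $k+k'>n$ we pass to orthogonal complements. For orthonormal frames, Jacobi's
identity gives $\det(\Psi^\dagger b_i\Psi)=\det b_i\,
\det(\Psi_\perp^\dagger b_i^{-1}\Psi_\perp)$, and $b_i^{-1}$ is proportional to a
translate of $a$. By (\ref{stat}), $E_k^\perp$ thus has the law of $F_{n-k}$.
Likewise $F_{k'}^\perp$ has the law of $E_{n-k'}$. Moreover $ab=\kappa^2$, with
$\kappa=\sinh(1/2N)/\sinh(L/2)$. The numbers $\kappa z_j$ are therefore the
cosines of the angles between $b^{1/2}E_k$ and $a^{1/2}F_{k'}$. Complements have
the same nonzero angles, and a zero angle corresponds to $c_j=1$. This completes
the proof of (\ref{law}).

Next we evaluate the density of domain walls. By Furstenberg's formula \cite{BL},
$2(\lambda_1+\dots+\lambda_k)=\langle\ln\det\Psi'^\dagger b\Psi'\rangle$, where
$\Psi$ is stationary and normalized. We have
$\Psi'^\dagger b\Psi'=V_0e^{-L}U$ with $U=\sum_i\xi_i^\dagger\xi_i$. The $\xi_i$ are
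independent Gaussian rows with covariances $A_i$. With $B_i=A_i^{-1}$ and
$\Theta>0$,
\begin{equation}
\langle e^{-{\rm tr}\,\Theta U}\rangle
=\Big\langle\prod_{i=1}^n\frac{\det B_i}{\det(B_i+\Theta)}\Big\rangle
=\frac{\det(1+\Theta)}{\det(1+e^L\Theta)}\,
\frac{{\cal K}(e^{-L}+\Theta,1+\Theta)}{{\cal K}(e^{-L},1)} .
\end{equation}
The second equality holds because $B_i+\Theta$ is a chain with the same steps as
$B_i$. Let $\theta_j$ be the eigenvalues of $\Theta$. By (\ref{kernel}), the right
side is proportional to $\det[\hat Q_i(\theta_j)]/\Delta(\theta)$, where
$i=0,\dots,k-1$ and
\begin{equation}
\hat Q_i(\theta)=\frac{\ell^{\,n-1-i}(L-\ell)^i}{1+e^L\theta},\qquad
\ell(\theta)=\ln\frac{1+\theta}{e^{-L}+\theta}.
\end{equation}
The function $\ell$ is the Laplace transform of $(e^{-ue^{-L}}-e^{-u})/u$. Hence
$\hat Q_i$ is the transform of an exponentially decaying function $Q_i(u)$. The
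Itzykson-Zuber integral and Andr\'eief's formula now identify the eigenvalue
density of $U$ as proportional to $\Delta(u)\det[Q_i(u_j)]$. Its one-point
function is $\sum_{i<k}R_iQ_i$, where the $R_i$ are the polynomials of degree $i$
biorthonormal to the $Q_i$ \cite{Forrester}. They do not depend on $k$, so
\begin{equation}
2\lambda_{k+1}=\ln V_0-L+\int_0^\infty R_k(u)Q_k(u)\ln u\,du .
\end{equation}

Let ${\cal L}[X]$ be the coefficient of $(L-\ell)^k$ in the expansion of
$L\ell^{k-n}(1+e^L\theta)X(\theta)$ about $\theta=0$, that is, about $\ell=L$.
Then ${\cal L}[\hat Q_i]=\delta_{ik}$, which shows that
$R_k(u)={\cal L}[e^{-\theta u}]$. By Frullani's formula for $\ln u$, the required
integral is ${\cal L}[X]$ with
$X(\theta)=\int_0^\infty[e^{-s}\hat Q_k(\theta)-\hat Q_k(\theta+s)]\,ds/s$.
We substitute $\ell(\theta+s)=\ell-x$. Since
$1+e^L\theta=(e^L-1)/(e^\ell-1)$, this substitution gives
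\[
\frac{ds}{s}\,\frac{1+e^L\theta}{1+e^L(\theta+s)}=\frac{dx}{e^x-1}.
\]
A lower cutoff on $s$ becomes a cutoff on $x$ multiplied by $|d\ell/d\theta|$. We
remove it and write $p(\ell)=\ell^{\,n-1-k}(L-\ell)^k$, with the result
\begin{equation}
(1+e^L\theta)X=p(\ell)\Big[\ln\frac{e^\ell-1}{1-e^{-L}}-\gamma_E\Big]
+\int_0^\ell\frac{p(\ell)-p(\ell-x)}{e^x-1}\,dx ,
\end{equation}
where $\gamma_E$ is Euler's constant. For $2k<n$ the upper limit may be replaced
by $L$, since the difference vanishes to order $(L-\ell)^{k+1}$. Extracting the
coefficient, with $(L-\ell)/\ell$ as expansion variable, we obtain for $2k<n$
\begin{align}
2\lambda_{k+1}&=\ln V_0-\gamma_E+\int_0^L\frac{1-\phi(x/L)}{e^x-1}\,dx ,\label{lyap}\\
\phi(s)&=\sum_j\binom{n-1-k}{j}\binom kj(-s^2)^j(1-s)^{n-1-k-j}(1+s)^{k-j}.\nonumber
\end{align}

The sum is a Jacobi polynomial,
$\phi(s)=(1-s)^\beta P_k^{(0,\beta)}(1-2s^2)$ with $\beta=n-1-2k$. The function
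$(1-s^2)^{\beta/2}P_k^{(0,\beta)}(1-2s^2)$ is a diagonal element of a Wigner
rotation matrix, so $|\phi|\le1$ on $[0,1]$. Now let $L\to\infty$ with
$k/n\to\nu<1/2$. The series shows that $1-\phi(x/L)=O(x)$ uniformly near $x=0$,
and that
\[
\phi(x/L)\to e^{-(1-2\nu)Nx}J_0\big(2\sqrt{\nu(1-\nu)}\,Nx\big).
\]
We use dominated convergence and expand $1/(e^x-1)=\sum_{l\ge1}e^{-lx}$. The
equation of state is then $\mu=-\lambda(\nu)$, with
\begin{equation}
2\lambda(\nu)=\ln(1-q)-\gamma_E
+\sum_{l\ge1}\Big[\frac1l-\frac1{\sqrt{(l+N)^2-4lN\nu}}\Big].\label{eos}
\end{equation}
This function is continuous and strictly decreasing. In particular the gap
$\lambda_k-\lambda_{k+1}$ closes as $L\to\infty$. The CIT lies at
$\mu_c=-\lambda(0)$. Just above it,
$\mu-\mu_c\simeq\nu\sum_llN/(l+N)^3$, so the onset is linear for every $N$.

The density of OH/FL induced by a local chemical potential follows directly from
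(\ref{law}). For $r=\tau=0$ we have ${\cal G}=b^{1/2}(1-P_k)a^{1/2}$. Its nonzero
singular values are the $1/z_j$ of the pair $F_k^\perp,E_k^\perp$, whose
dimensions are both $n-k$. Hence
\[
\rho_\epsilon\equiv\frac1{2N}\partial_\epsilon\langle\ln Z_\epsilon\rangle
=\Big\langle\sum_j\frac{N\epsilon}{N^2\epsilon^2+z_j^2}\Big\rangle .
\]
As $L\to\infty$, the numbers $x_j=2n\sqrt{\nu(1-\nu)}\,c_j$ converge to the
hard-edge Bessel process, with density $x[J_0^2(x)+J_1^2(x)]/2$ \cite{Forrester}.
This limiting law gives
\begin{equation}
\rho_\epsilon=\int_0^\infty
\frac{\frac12x\,[J_0^2(x)+J_1^2(x)]\,N\epsilon\;dx}
{N^2\epsilon^2+\sinh^2(\pi\eta x/2)/\sinh^2(1/2N)},\qquad
\eta=\frac1{2\pi N\sqrt{\nu(1-\nu)}} .\label{rho}
\end{equation}
If $N\to\infty$ is taken before $\epsilon\to0$, then
$\rho_\epsilon\to\sqrt{\nu(1-\nu)}$. This is the symmetry breaking seen by a
saddle point calculation. At finite $N$ we find instead
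\[
\rho_\epsilon\simeq8N^3\sinh^2(1/2N)\,\nu(1-\nu)\,\epsilon\ln(1/\epsilon).
\]
The local susceptibility of OH/FL is thus infinite for all $0<\nu<1$. The same
divergence makes the arithmetic mean of $\Pi_1$ infinite at coincident points.
We therefore study the typical value.

Finally we evaluate the correlations along the walls. As $\tau\to\infty$, the
$m\times m$ minors of $G_\tau$ are dominated by the modes $k+1,\dots,k+m$. By
Oseledets' theorem, $\Pi_m/\Pi_m^{\rm as}\to1$ almost surely. Here
$\Pi_m^{\rm as}$ is obtained by replacing $1-P_k$ with
$P_{k+m}-P_k=e(f^\dagger e)^{-1}f^\dagger$. The columns of $e$ span
$E_{k+m}\cap F_k^\perp$, and those of $f$ span $F_{k+m}\cap E_k^\perp$. The growth
of $\ln\det(e^\dagger be)$ in one time step is stationary, with mean
$2(\lambda_{k+1}+\dots+\lambda_{k+m})$. By translation invariance, replacing $b$
with $b_r$ does not change the mean. Hence, for every $r$ and $\tau\ge0$,
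\begin{equation}
\langle\ln\Pi_m^{\rm as}\rangle=2\tau\sum_{j=1}^m(\mu+\lambda_{k+j})+\omega_m,\qquad
\omega_m=\Big\langle\ln\frac{\det(e^\dagger be)\det(f^\dagger af)}
{|\det f^\dagger e|^2}\Big\rangle .\label{asym}
\end{equation}

Choose normalized frames $\Psi,\Phi$ of $E_{k+m},F_{k+m}$ whose first $k$ columns
span $E_k,F_k$, and split $M$ into blocks accordingly. Write
${\cal D}_{k,k'}=\prod_jz_j^2$ for the pair $E_k,F_{k'}$. We may take
$e=\Psi\binom{-M_{11}^{-1}M_{12}}{1}$, which gives
$\det(e^\dagger be)={\cal D}_{k+m,k}/{\cal D}_{k,k}$. The analogous choice of $f$
gives $\det(f^\dagger af)={\cal D}_{k,k+m}/{\cal D}_{k,k}$. It also makes
$f^\dagger e$ the Schur complement of $M_{11}$. Therefore
\begin{equation}
\omega_m=\Big\langle\ln\frac{{\cal D}_{k+m,k}\,{\cal D}_{k,k+m}}
{{\cal D}_{k,k}\,{\cal D}_{k+m,k+m}}\Big\rangle .\label{cross}
\end{equation}
Each of the four terms is known separately from (\ref{law}). Euler's product gives
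\begin{equation}
\ln z_j^2=\ln c_j^2+2\ln\frac{L}{2\sinh(1/2N)}
+2\sum_{l\ge1}\ln\Big(1+\frac{c_j^2}{v_l}\Big),\qquad
v_l=\Big(\frac{2\pi l}{L}\Big)^2 .\label{euler}
\end{equation}
For $k\le k'$, Gram-Schmidt orthogonalization writes $\prod c_j^2$ as a product of
beta variables. This gives
$\langle\sum\ln c_j^2\rangle=\sum_{j=0}^{k-1}[\psi(k'-j)-\psi(n-j)]$, where $\psi$
is the digamma function.

To treat the last term of (\ref{euler}), put
$S(k,k')=\langle\sum_jh(c_j^2)\rangle$ for a function $h$ with $h(0)=0$, and let
\[
\delta S=S(k+1,k'+1)-S(k+1,k')-S(k,k'+1)+S(k,k').
\]
The $c_j^2$ are the nonzero eigenvalues of a product of two randomly rotated
projectors. A Schur function $s_Y$ of them therefore has the mean
$s_Y(1^k)s_Y(1^{k'})/s_Y(1^n)$ \cite{Mac}. The power sum of degree $d$ is
$\sum(-1)^js_Y$, taken over the hooks $Y=(i+1,1^j)$ with $i+j=d-1$. For these,
$s_Y(1^k)=(k+i)!/[d\,i!\,j!\,(k-j-1)!]$. Thus $h(u)=u^d$ gives
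\begin{equation}
\delta S=d\sum_{i+j=d-1}\frac{(k+i)!\,(k'+i)!}{i!\,(n+i)!}\;
\frac{(-1)^j(n-1-j)!}{j!\,(k-j)!\,(k'-j)!},
\end{equation}
where terms with $j>\min(k,k')$ are absent. This is the coefficient of a product
of two series. For $h(u)=\ln(1+u/v)$ we sum over $d$ at $v>1$ and continue
analytically to $v>0$. Then $\delta S$ equals
\begin{equation}
g_{kk'}(v)=\frac1{nv}\;{}_2F_1(k+1,k'+1;n+1;-1/v)\;{}_2F_1(-k,-k';1-n;-1/v),
\end{equation}
where the second series terminates. The combination (\ref{cross}) is minus a sum
of $m^2$ such mixed differences. We arrive at the exact formula
\begin{align}
\omega_m={}&\sum_{i=1}^m\Big[\psi(k+i)+\psi(n-k+1-i)-2\psi(i)
+2\ln\frac{2\sinh(1/2N)}{L}\Big]\nonumber\\
&-2\sum_{i,j=k}^{k+m-1}\ \sum_{l\ge1}g_{ij}(v_l).\label{exact}
\end{align}

It remains to expand (\ref{exact}) at fixed $m$, with $\nu$ in a compact subset of
$(0,1)$. The first line stays bounded. In the second line put $\beta=n-1-i-j$ and
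write $g_{ij}=\varphi_+\varphi_-$, with
$\varphi_+=v^{(i+j)/2}(1+v)^{\beta/2}\,{}_2F_1(-i,-j;1-n;-1/v)$. The two factors
are Kummer's solutions at infinity of
\begin{equation}
[v(1+v)\varphi']'=W\varphi,\qquad
W=\frac{n^2-1}{4}+\frac{(i-j)^2}{4v}-\frac{\beta^2}{4(1+v)}>0 .
\end{equation}
At the origin $\varphi_+\propto v^{|i-j|/2}$. At infinity
$\varphi_+\simeq v^{(n-1)/2}$ and $\varphi_-\simeq v^{-(n+1)/2}/n$, so that
$v(1+v)(\varphi_+'\varphi_--\varphi_+\varphi_-')=1$. Thus $g_{ij}$ is the diagonal
of the Green function of this equation, and
\begin{equation}
\frac1{g_{ij}(v_0)}=\min_{\varphi(v_0)=1}\int_0^\infty
[v(1+v)\varphi'^2+W\varphi^2]\,dv .
\end{equation}

Let $\Lambda=n\min(\sqrt{v_0},1)\ge4$, and consider the window
$|v-v_0|\le v_0\Lambda^{-1/2}$. Both coefficients are constant there up to a
relative error $O(\Lambda^{-1/2})$. The width of the window is of order
$\Lambda^{1/2}$ decay lengths, or more. Restricting the integral to the window
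gives a lower bound on the minimum. Requiring $\varphi$ to vanish outside the
window gives an upper bound. Both bounds equal
$2\sqrt{v_0(1+v_0)W(v_0)}\,[1+O(\Lambda^{-1/2})]$. Since
$\beta=n(1-2\nu)+O(1)$, it follows that
\begin{equation}
g_{ij}(v)=\frac{1+O(\Lambda^{-1/2})}{n\sqrt{v\,[v+4\nu(1-\nu)]}} .
\end{equation}
For $l\le L/2\pi$ we have $\Lambda=2\pi Nl$, and therefore
$2g_{ij}(v_l)=(\eta/l)[1+O(l^{-1/2})+O(l^2/L^2)]$. The remaining terms are
$O(L/Nl^2)$ and have a bounded sum. Hence
\begin{equation}
\omega_m=-m^2\eta\ln L+O(1),\qquad
\eta=\frac1{2\pi N\sqrt{\nu(1-\nu)}},\label{main}
\end{equation}
with a remainder that is bounded uniformly in $L$ and $N\ge1$.

Equation (\ref{main}) also bounds correlations at finite distance. At $\tau=0$ the
correlation functions for $k$ and $k+1$ walls differ by $P_{k+1}-P_k$. By the
triangle inequality, the larger of their two weights $\Pi_1$ is at least
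$\Pi_1^{\rm as}/4$. Its typical value is therefore at least a constant times
$L^{-\eta}$, even between opposite points of the ring.

The equation of state provides an independent check of $\eta$. Its derivation
holds for real $\gamma=1/N$. For the variances $e^{-\gamma s}$, the value of
$\ln|\det D|^2$ per point $(j,\tau)$ is $\max_\nu[2\mu\nu+f(\nu,\gamma)]$, where
$f=\int_0^\nu[2\lambda-\ln(1-q)]\,d\nu'$. The parameters $2\mu$ and $\gamma$ are
conjugate to the two tilts of the wall height. The stiffness $\Sigma$ is the
square root of the Hessian determinant in these parameters, so
$\Sigma^2=-f_{\gamma\gamma}/f_{\nu\nu}$. Each square root in (\ref{eos}) is a
three-dimensional Coulomb potential, with radius $N$ and polar cosine $2\nu-1$.
Laplace's equation gives $\gamma^2f_{\gamma\gamma}=-\nu(1-\nu)f_{\nu\nu}$, and
hence $\Sigma=N\sqrt{\nu(1-\nu)}$ for $\nu<1/2$. A free massless boson with this
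stiffness assigns the exponent $m^2/2\pi\Sigma$ to a pair of dislocations of
charge $\pm m$. This is exactly $m^2\eta$.

In conclusion, we have solved a model of the disordered incommensurate phase with
an arbitrary number of colors. The typical weight of $m$ OH/FL scales with the
exponent $m^2\eta$. The exponent $\eta$ is proportional to $1/N$, its coefficient
is explicit, and it has no corrections, perturbative or otherwise. The
large-$N$ symmetry breaking appears as one limit of the finite-$N$ formula
(\ref{rho}).

The hyperbolic sine in (\ref{law}) has the same origin as in Bougerol's identity
for Brownian motion on a hyperbolic space \cite{MY}. A matrix version of that
identity was given by Assiotis \cite{Assiotis}. Equation (\ref{law}) is an
analog for bridges with rank-one steps. For $L\to0$ at fixed $n$ it reduces to
uniformly distributed subspaces. In the same limit (\ref{lyap}) reduces to the
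known exponents of isotropic Gaussian matrices \cite{Newman}.

Three limitations should be noted. The results concern the model (\ref{model}),
and the coefficient of $1/N$ need not be the same for the site disorder of
Ref.~\cite{ZP}. In (\ref{asym}) the distance along the walls is sent to infinity
before $L$. Finite-size scaling \cite{Cardy} converts this amplitude into a decay
with the power $-m^2\eta$ of the distance in the infinite plane. The agreement
with the stiffness supports that step, but we have not proved it. Finally, our
chemical potential for OH/FL is local, so the singular density expected for a
uniform $\epsilon$ \cite{GW,MDH} is not derived here.

\end{document}
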